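\documentclass[final,sort&compress]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\parts}{part}

\begin{document}
\title{Exact rank of the $K$- and $\tau$-symmetries on multi-wave solutions of the AKNS system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear relations among the $K$- and $\tau$-symmetries of the
Ablowitz--Kaup--Newell--Segur system on an arbitrary smooth solution. The symmetries span a
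finite-dimensional space exactly when the solution is algebro-geometric. If the spectral curve is
$y^2=P(\lambda)$, where $P$ has degree $2n$ and $d$ distinct roots, the dimension is $n+d$, however
singular the curve may be. The symmetries then fill the tangent space of the family in which the
multiplicities of the roots are fixed. This proves Lou's symmetry conjecture for the AKNS system,
with the least possible number of wave parameters. We give closed reduction formulas and classify
the orbits of the symmetry flows. On the two $N$-soliton families of Hao and Lou the dimensions are
$2N+2$ and $4N$, so the $\tau$-symmetries reduce on both. Finally, on a periodic or quasi-periodic
solution, and on a Schwartz solution of the nonlinear Schr\"odinger equation, a single relation
already forces the whole hierarchy to collapse.
\end{abstract}
\maketitle

\section{Introduction}

Integrable equations carry infinitely many symmetries, while the waves for which they are best
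known depend on finitely many parameters. The two facts meet when the symmetries are evaluated on
a given wave. The Ablowitz--Kaup--Newell--Segur (AKNS) system \cite{AKNS},
\begin{equation}\label{akns}
q_t=\ii(q_{xx}-2q^2r),\qquad r_t=-\ii(r_{xx}-2r^2q),
\end{equation}
is a natural place to study this. It contains the focusing ($r=-\bar q$) and defocusing
($r=\bar q$) nonlinear Schr\"odinger (NLS) equations, and its solutions include solitons,
breathers, rogue waves and finite-gap waves.

The system has isospectral $K$-symmetries and non-isospectral $\tau$-symmetries \cite{LiZhu,OS}.
Lou conjectured that on multi-wave solutions of an integrable system both families are linear
combinations of derivatives with respect to the wave parameters \cite{Lou}. For \eqref{akns}, Hao
and Lou \cite{HL} reduced the $K$-symmetries on two families of $N$-soliton solutions, called
type~I and type~II. They reduced the $\tau$-symmetries explicitly on the type-II one-soliton,
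stated an extension to more waves without proof, and reported that no such reduction exists on
type~I. Later work treats solitons of KP-type equations \cite{HJL1,HJL2}.

Several parts of the picture are older. Fuchssteiner, Oevel and B{\l}aszak described generic
multi-soliton manifolds through symmetries and master symmetries \cite{FO,OFB}; see also
\cite{FS}. Grinevich and Orlov showed that on nonsingular finite-gap solutions of the KdV equation
the non-isospectral symmetries move the branch points along polynomial vector fields \cite{GO,Gr}.
Zubelli and Magri proved that KdV master symmetries are tangent to certain manifolds of rational
potentials \cite{ZM}. Each of these results concerns one class of solutions. On which solutions
do the symmetries collapse? How many remain independent when the spectral curve degenerates? Which
solutions can their flows connect? Can a relation hold without a complete collapse?

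In this work we answer these questions for \eqref{akns}. The main result is Theorem~\ref{main},
which gives the rank $n+d$ and identifies the span of the symmetries for every spectral curve.
Theorem~\ref{orbits} classifies the orbits, and Theorems~\ref{tri} and~\ref{rigid} treat all
remaining solutions. To our knowledge these results have not been obtained before for arbitrary
singular curves or arbitrary solutions. The tools (polynomial Lax matrices, Hankel determinants
and the Orlov--Schulman operator) are standard and are credited where they enter.

\section{Multi-wave solutions of the AKNS system}

Throughout, $u=(q,r)^{\mathsf T}\not\equiv0$ is a smooth complex solution of \eqref{akns} on an
open rectangle $\Omega\subseteq\mathbb R^2$, possibly unbounded, with base point $(x_0,t_0)$. A
\emph{series} is a formal Laurent series in $\lambda^{-1}$ with finitely many positive powers of
$\lambda$. We write $Z_+$ for its polynomial part, $Z_-=Z-Z_+$, $Z_k$ for its coefficient of
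$\lambda^{-k}$, and $Z'=\partial_\lambda Z$. Matrices are $2\times2$, and
$\sigma_3=\mathrm{diag}(1,-1)$. Matrices denoted by $Z$, $W$ or $H$ are traceless.

\subsection{Lax representation: algebro-geometric solutions via polynomial matrices}

The material of this subsection is classical in substance \cite{FNR,GH,Gav}. We include proofs
because singular curves must be allowed. The equations
\begin{equation}\label{R}
\lambda b=b_x+2qa,\qquad \lambda c=-c_x+2ra,\qquad a^2+bc=1
\end{equation}
determine recursively a unique series
$R=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)=\sigma_3+O(\lambda^{-1})$. Its
coefficients are polynomials in $q,r$ and their $x$-derivatives, and
$a=1-2qr\lambda^{-2}+\cdots$. Put
\begin{equation}\label{UV}
U=\tfrac12(\lambda R)_+=\begin{pmatrix}\lambda/2&q\\ r&-\lambda/2\end{pmatrix},\qquad
V=\tfrac{\ii}{2}(\lambda^2R)_+ ,
\end{equation}
and $\nabla_xZ=Z_x-[U,Z]$, $\nabla_tZ=Z_t-[V,Z]$. System \eqref{akns} is the equation
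$U_t-V_x+[U,V]=0$, so $\nabla_x$ and $\nabla_t$ commute.

\begin{lemma}\label{cent}
We have $\nabla_xR=\nabla_tR=0$. If $\nabla_xZ=0$, then $Z=zR$ for a scalar series $z$ independent
of $x$. If also $\nabla_tZ=0$, then $z$ has constant coefficients.
\end{lemma}
\begin{proof}
Differentiating $a^2+bc=1$ gives $a_x=qc-rb$, which with \eqref{R} is $\nabla_xR=0$. If
$\nabla_xZ=0$, then $z=\frac12\tr(ZR)$ is independent of $x$. The series $Z-zR$ is annihilated by
$\nabla_x$ and is trace-orthogonal to $R$. Its leading coefficient therefore commutes with
$\sigma_3$ and is orthogonal to $\sigma_3$, so $Z=zR$. This applies to $\nabla_tR$, which is
orthogonal to $R$ because $R^2=\one$. Hence $\nabla_tR=0$ and $\nabla_t(zR)=z_tR$.
\end{proof}

We call $u$ \emph{algebro-geometric} if some nonzero matrix $W$, polynomial in $\lambda$, satisfies
\begin{equation}\label{W}
\nabla_xW=\nabla_tW=0 .
\end{equation}
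Take $W$ of least degree $n$, normalized so that $W=wR$ with $w=\lambda^n+\cdots$. We call $n$ the
\emph{degree} of $u$; it is positive because $u\not\equiv0$. By division with remainder, every
polynomial solution of \eqref{W} is a multiple of $W$ by a polynomial with constant coefficients.
Moreover $W$ never vanishes. Indeed, if $W=0$ at one point $(x,t,\lambda=E)$, the linear equations
\eqref{W} make it vanish at $\lambda=E$ for all $(x,t)$, and $W/(\lambda-E)$ has lower degree. The
\emph{spectral polynomial} is
\begin{equation}\label{P}
P=-\det W=w^2=\prod_{j=1}^d(\lambda-E_j)^{m_j},\qquad m_1+\dots+m_d=2n,
\end{equation}
with distinct constants $E_1,\dots,E_d$.

Let $\cM_n$ be the set of matrices
\[
W=\begin{pmatrix}A&B\\C&-A\end{pmatrix},\qquad A\text{ monic of degree }n,\quad
\deg B,\ \deg C<n,\quad \gcd(A,B,C)=1 .
\]
It is open in $\mathbb C^{3n}$. Each $W\in\cM_n$ defines $P=A^2+BC$, the series $w=\sqrt P$ and
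$R=W/w$, and $U,V$ by \eqref{UV}. The matrices $[U,W]=-\frac12[(\lambda R)_-,W]$ and $[V,W]$ have
degree less than $n$. Thus \eqref{W} is a pair of polynomial ordinary differential systems on
$\cM_n$, and both preserve $P$. For commuting series $F,G$ one has
$[F_+,G]_+-[G_+,F]_+=[F_+,G_+]$. With $F=\lambda R/2$ and $G=\ii\lambda^2R/2$ this gives
$V_x-U_t=[U,V]$, so the two systems are compatible and produce a solution of \eqref{akns}. Its
degree is $n$, because $W$ never vanishes.

Consequently $u\mapsto W(x_0,t_0)$ identifies the germs of algebro-geometric solutions of degree
$n$ with $\cM_n$, and these solutions are real-analytic. For a partition
$\mathbf m=(m_1,\dots,m_d)$ of $2n$, let $\cM_{\mathbf m}\subset\cM_n$ be the \emph{stratum} on
which $P$ has the form \eqref{P}.

\begin{lemma}\label{sub}
The map $W\mapsto P$ is a submersion from $\cM_n$ to the monic polynomials of degree $2n$. Hence
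$\cM_{\mathbf m}$ is a complex manifold of dimension $n+d$, and $E_1,\dots,E_d$ are part of a local
coordinate system on it.
\end{lemma}
\begin{proof}
We must solve $2A\,\delta A+B\,\delta C+C\,\delta B=\delta P$ with unknowns of degree less than
$n$, given $\deg\delta P<2n$. Since $\gcd(A,B,C)=1$, we can choose $\delta B,\delta C$ of degree
less than $n$ so that the equation holds modulo $A$. Division by $2A$ then gives $\delta A$, of
degree less than $n$. The fibres thus have dimension $n$. The polynomials \eqref{P} form a manifold
with local coordinates $E_1,\dots,E_d$.
\end{proof}

\subsection{Hankel representation: soliton solutions via determinants}\label{hank}

Let $h\not\equiv0$ solve $h_t=\ii h_{xx}$, and put
\[
\phi=\sum_{k\ge0}\frac{\partial_x^kh}{\lambda^{k+1}},\qquad
Y^0=\begin{pmatrix}1&\phi\\0&1\end{pmatrix},\qquad
D_s=\det\big(\partial_x^{j+k}h\big)_{j,k=0}^{s-1},
\]
with $D_0=1$ and $D_{-1}=0$. As in the theory of orthogonal polynomials \cite{FIK}, we seek for
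$s\ge0$ a polynomial matrix $\Pi$ such that
\begin{equation}\label{Y}
Y=\Pi Y^0=\big(\one+O(\lambda^{-1})\big)\lambda^{s\sigma_3}.
\end{equation}
Any solution has $\det\Pi=1$. It is unique, since the quotient of two solutions is a polynomial of
the form $\one+O(\lambda^{-1})$. For $s=0$ it is $\Pi=\one$. For $s\ge1$ each row of $Y$ has the
form $(\pi,(\pi\phi)_-)$ with $\pi$ a polynomial, and \eqref{Y} is a linear system for $\pi$ with
determinant $D_s$. So a solution exists exactly when $D_s\ne0$. By Cramer's rule, the coefficient
of $\lambda^{-1}$ in $Y\lambda^{-s\sigma_3}$ has $(1,2)$ entry $D_{s+1}/D_s$ and $(2,1)$ entry
$D_{s-1}/D_s$.

Let $\theta=\lambda x+\ii\lambda^2t$, $\Psi=Y\ee^{\theta\sigma_3/2}$ and $R=Y\sigma_3Y^{-1}$.
Because $\phi_x-\lambda\phi$ and $\phi_t-\ii\lambda^2\phi$ are polynomials, so are
$\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$. By \eqref{Y} they equal $\frac12(\lambda R)_+$ and
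$\frac\ii2(\lambda^2R)_+$. We obtain the known Hankel solutions of \eqref{akns},
\begin{equation}\label{H}
q=-\frac{D_{s+1}}{D_s},\qquad r=\frac{D_{s-1}}{D_s}.
\end{equation}

We call \eqref{H} a \emph{soliton solution} if $h=\sum\operatorname{res}\,(\beta_0\ee^\theta/p)$,
where $p$ is monic of degree $n\ge1$ and $\beta_0$ is a polynomial prime to $p$. Multiple roots of
$p$ give multiple-pole and rational solutions. Here $\phi=\beta/p$, where $\deg\beta<n$ and
$\beta\equiv\beta_0\ee^\theta \pmod p$. Necessarily $s\le n$, since $p(\partial_x)h=0$.

\begin{proposition}\label{square}
The soliton solutions are exactly the algebro-geometric solutions for which $P$ is a square, and
then $P=p^2$. The solution determines $s$, $p$ and $\beta$.
\end{proposition}
\begin{proof}
For a soliton solution,
\begin{equation}\label{WPi}
W=pR=\Pi\begin{pmatrix}p&-2\beta\\0&-p\end{pmatrix}\Pi^{-1}
\end{equation}
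is polynomial and never vanishes, so $P=p^2$.

Conversely, let $W\in\cM_n$ have $P=p^2$. Choose a polynomial vector $v$ with coprime entries and
$Wv=pv$. Since $W/p=\sigma_3+O(\lambda^{-1})$, its upper entry has the larger degree, say $s$, and
we make that entry monic. Complete $v$ by a second column to a polynomial matrix $\Pi$ of
determinant one. Then \eqref{WPi} holds for some $\beta$, which is prime to $p$ because $W$ never
vanishes. Adding multiples of $v$ to the second column changes $\beta$ by multiples of $p$, so there
is exactly one choice with $\deg\beta<n$.

With $\phi=\beta/p$, the matrix $Y=\Pi Y^0$ satisfies $RY=Y\sigma_3$ and $\det Y=1$. In its second
column the lower entry has the larger degree, and \eqref{Y} follows. Hence $D_s\neq0$, and the
soliton solution with this $\phi$ at $(x_0,t_0)$ has the given matrix $W$ there.
\end{proof}

If $p=\prod_{j=1}^n(\lambda-E_j)$ has simple roots, then $h=\sum_j\ee^{\theta_j}$ with
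$\theta_j=E_jx+\ii E_j^2t+\theta_{j0}$. Writing $\Delta$ for the Vandermonde product, the
Cauchy--Binet formula gives
\begin{equation}\label{CB}
D_s=\sum_{|I|=s}\Delta(E_I)^2\exp\sum_{j\in I}\theta_j .
\end{equation}
Both families of \cite{HL} are of this form, when their exponents $E_j$ are distinct.

The \emph{type-I} $N$-soliton is $q=\hat D_{N-1}/\hat D_N$, $r=-\hat D_{N+1}/\hat D_N$. Here
$\hat D_s=\sum\Delta(k_I)^2\exp\sum_{j\in I}\xi_j$ is summed over the $s$-element subsets $I$ of
$\{0,\dots,N\}$, with $\xi_j=k_jx-\ii k_j^2t+\xi_{j0}$ and $k_0=\xi_0=0$. Passing to complementary
subsets shows that it is \eqref{H} with
\begin{equation}\label{typeI}
n=N+1,\qquad s=1,\qquad E_j=-k_j,\qquad \ee^{\theta_j}=-\ee^{-\xi_j}/p'(E_j)^2\quad(0\le j\le N).
\end{equation}

The \emph{type-II} $N$-soliton is $q=F_1/F_0$, $r=F_{-1}/F_0$, where
\[
F_\epsilon=\sum_{\substack{I,J\subseteq\{1,\dots,N\}\\|I|-|J|=\epsilon}}(-1)^{\min(|I|,|J|)}
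\frac{\Delta(k_I)^2\Delta(l_J)^2}{\prod_{i\in I,j\in J}(k_i+l_j)^2}
\exp\Big(\sum_{i\in I}\xi_i+\sum_{j\in J}\eta_j\Big),
\]
now with $\xi_j=k_jx+\ii k_j^2t+\xi_{j0}$ and $\eta_j=l_jx-\ii l_j^2t+\eta_{j0}$. Take $n=2N$,
$s=N$, $E_j=k_j$, $E_{N+j}=-l_j$ and $\ell=\prod_j(\lambda+l_j)$, and set
\begin{equation}\label{typeII}
\ee^{\xi_j}=-\ee^{\theta_j}\ell(k_j)^2,\qquad \ee^{\eta_j}=\ee^{-\theta_{N+j}}\ell'(-l_j)^{-2}.
\end{equation}
Dividing $D_{N+1},D_N,D_{N-1}$ by the term $I=\{N+1,\dots,2N\}$ of \eqref{CB} gives
$-F_1,F_0,F_{-1}$.

\section{$K$- and $\tau$-symmetries of the AKNS system}

The two hierarchies of solutions of the linearized system are \cite{LiZhu,HL}
\[
K_m=L^m\begin{pmatrix}-\ii q\\ \ii r\end{pmatrix},\quad
\tau_m=L^m\begin{pmatrix}\ii xq-2tq_x\\-\ii xr-2tr_x\end{pmatrix},\quad
L=\ii\begin{pmatrix}\partial_x-2q\partial_x^{-1}r&-2q\partial_x^{-1}q\\
2r\partial_x^{-1}r&-\partial_x+2r\partial_x^{-1}q\end{pmatrix},
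\]
for $m\ge0$. The $K_m$ are differential polynomials, with $K_1=u_x$ and $K_2=u_t$. The $\tau_m$
involve constants of integration, which we now make explicit.

The equations $\kappa_x=\frac12\tr(U'R)$ and $\kappa_t=\frac12\tr(V'R)$ are compatible, as one sees
by differentiating $U_t-V_x+[U,V]=0$ in $\lambda$. They have solutions
$\kappa=x/2+\ii\lambda t+O(\lambda^{-1})$, unique up to a constant series of order
$\lambda^{-1}$. The following matrix plays the role of the Orlov--Schulman operator \cite{OS}:
\begin{equation}\label{M}
M=\tfrac14[R',R]+\kappa R,\qquad [M,R]=R',\qquad \nabla_xM=U',\qquad \nabla_tM=V'.
\end{equation}
The three identities follow from $\nabla_xR'=[U',R]$, $\nabla_tR'=[V',R]$ and
$[[X,R],R]=4X-2\tr(XR)R$, valid for traceless $X$.

For a matrix series $Z$ let $\langle Z\rangle=((Z_1)_{12},-(Z_1)_{21})^{\mathsf T}$. If $\nabla_xZ$
is a polynomial, its vanishing coefficient of $\lambda^{-1}$ says that
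$L\langle Z\rangle=\ii\langle\lambda Z\rangle$, with $-(Z_1)_{11}$ as the antiderivative in $L$.
For polynomials $f,g\in\mathbb C[\lambda]$ define
\[
\KK[g]=\tfrac12\langle gR\rangle,\qquad \TT[f]=\langle fM\rangle .
\]
Direct expansion gives $\KK[1]=\ii K_0$ and $\TT[1]=-\ii\tau_0$. Therefore
\begin{equation}\label{KT}
K_m=\ii^{m-1}\KK[\lambda^m],\qquad \tau_m=\ii^{m+1}\TT[\lambda^m].
\end{equation}
The constants in $\kappa$ are the constants of integration in $\tau_m$. For example, $\kappa_1=0$
gives $\tau_1=-(u+xu_x+2tu_t)$. Adding a constant series $\epsilon$ to $\kappa$ adds
$2\KK[(f\epsilon)_+]$ to $\TT[f]$. Hence the spaces of functions on $\Omega$
\[
\cK=\operatorname{span}_{\mathbb C}\{K_m\},\qquad \cS=\operatorname{span}_{\mathbb C}\{K_m,\tau_m\}
\]
do not depend on these constants.

To the symmetry $\TT[f]+\KK[g]=\langle Z\rangle$ we attach the series $Z=fM+\frac12gR$. It
satisfies $\nabla_xZ=fU'$ and $\nabla_tZ=fV'$. So $\nabla_xZ_-$ and $\nabla_tZ_-$ are polynomials,
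and taking polynomial parts yields
\begin{equation}\label{key}
\begin{aligned}
\nabla_xZ_+-fU'&=-\nabla_xZ_-=[U,Z_-]_+=\tfrac12[\sigma_3,Z_1],\\
\nabla_tZ_+-fV'&=-\nabla_tZ_-=[V,Z_-]_+ .
\end{aligned}
\end{equation}

\begin{lemma}\label{rel}
The relation $\TT[f]+\KK[g]=0$ holds if and only if there is a constant series $\gamma$ with
$\gamma_+=g$ such that $H=fM+\frac12\gamma R$ is a polynomial in $\lambda$. In that case
\begin{equation}\label{string}
\nabla_xH=fU',\qquad\nabla_tH=fV',
\end{equation}
and $\TT[\alpha f]+\KK[(\alpha\gamma)_+]=0$ for every $\alpha\in\mathbb C[\lambda]$.
\end{lemma}
\begin{proof}
If $H$ is a polynomial, then $\langle\alpha H\rangle=0$. Also
$\langle(\alpha\gamma)_-R\rangle=0$, since $R=\sigma_3+O(\lambda^{-1})$. This proves the stated
relations, and \eqref{string} follows from \eqref{M}.

Conversely, let $\langle Z\rangle=0$. By \eqref{key}, $\nabla_xZ_-=0$, so $Z_-=zR$ with
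$z=O(\lambda^{-1})$ by Lemma~\ref{cent}. Then $\nabla_tZ_-=z_tR$ is both a polynomial and of order
$\lambda^{-1}$. Hence $z$ is constant, and we take $H=Z_+$ and $\gamma=g-2z$.
\end{proof}

\section{Finite-dimensional reduction of $K$-symmetries on algebro-geometric solutions}

The first assertion below is the familiar description of algebro-geometric solutions by stationary
equations \cite{GH}. The last one shows that reduction formulas of Vandermonde type, as found in
\cite{HL}, are peculiar to solitons.

\begin{theorem}\label{Kthm}
The $K_m$ are linearly dependent on $u$ if and only if $u$ is algebro-geometric. If $u$ has degree
$n$, then $K_0,\dots,K_{n-1}$ is a basis of $\cK$, and
\begin{equation}\label{Kred}
\KK[g]=\KK\big[\big(w\,(g/w)_-\big)_+\big].
\end{equation}
The sequence $(K_m)$ satisfies a linear recurrence with constant coefficients if and only if $u$ is
a soliton solution.
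\end{theorem}
\begin{proof}
Apply Lemma~\ref{rel} with $f=0$. A relation with $g\neq0$ exists exactly when \eqref{W} has a
nonzero polynomial solution. In that case $\KK[g]=0$ exactly when $g=(\alpha w)_+$ for some
polynomial $\alpha$. The nonzero polynomials of this form have degree at least $n$. The choice
$\alpha=(g/w)_+$ gives \eqref{Kred}, whose right side involves a polynomial of degree less than $n$.

A recurrence means that $\KK[\lambda^mg]=0$ for some $g\ne0$ and all $m\ge0$, that is, $(gR)_-$ is
diagonal. By the proof of Lemma~\ref{rel}, $(gR)_-$ is then a multiple of $R$ by a constant series.
As $R$ is not diagonal, $(gR)_-=0$, so $g=\alpha w$. Thus $w$ is rational and $P=w^2$ is a square.
Conversely, if $w$ is a polynomial we take $g=w$. Proposition~\ref{square} completes the proof.
\end{proof}

\section{Finite-dimensional reduction of $\tau$-symmetries on algebro-geometric solutions}

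A tangent vector to $\cM_n$ at $W(x_0,t_0)$ is a variation of the initial data of \eqref{W}. It
induces a \emph{first variation} $\delta u$ of the solution near the base point.

\begin{theorem}\label{main}
Let $u$ be algebro-geometric with spectral polynomial \eqref{P}, and let
$\chi=\prod_{j=1}^d(\lambda-E_j)$.
\begin{enumerate}
\item[(a)] The symmetries $K_0,\dots,K_{n-1},\tau_0,\dots,\tau_{d-1}$ form a basis of $\cS$. In
particular
\[
\dim\cS=n+d .
\]
\item[(b)] The space $\cS$ consists exactly of the first variations of $u$ along $\cM_{\mathbf m}$.
The symmetry $\TT[f]+\KK[g]$ moves the roots of $P$ by $\delta E_j=f(E_j)$.
\item[(c)] We have $\TT[f]\in\cK$ if and only if $\chi$ divides $f$. At $(x_0,t_0)$ the equation
\begin{equation}\label{Heq}
[\tilde H,W]=\chi W'-\frac{\chi P'}{2P}\,W
\end{equation}
has a traceless polynomial solution $\tilde H$. Take any such solution and let $\gamma$ be the value
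of $\tr(\tilde HR)-2\chi\kappa$ at $(x_0,t_0)$. If $f=\alpha\chi+\rho$ with $\deg\rho<d$, then
\begin{equation}\label{Tred}
\TT[f]=\TT[\rho]-\KK[(\alpha\gamma)_+].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
All functions involved are real-analytic, so we may work near the base point.

\emph{Step 1: each symmetry defines a tangent vector to the stratum.} Let $Z=fM+\frac12gR$ and
$\psi=fw'/w=fP'/(2P)$. From $W=wR$ and \eqref{M} we get $[Z,W]=fW'-\psi W$. Hence we may define
\begin{equation}\label{dW}
\delta W=[Z_+,W]-fW'+\psi_+W=-[Z_-,W]-\psi_-W .
\end{equation}
The first expression is a polynomial and the second has degree less than $n$. So $\delta W$ is
tangent to $\cM_n$ at each $(x,t)$. Since $P=\frac12\tr W^2$,
\begin{equation}\label{dP}
\delta P=\tr(W\delta W)=-2\psi_-P=-P\sum_{j=1}^d\frac{m_jf(E_j)}{\lambda-E_j}.
\end{equation}
This is the variation of \eqref{P} under $\delta E_j=f(E_j)$ with the multiplicities fixed. By
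Lemma~\ref{sub}, $\delta W$ is tangent to $\cM_{\mathbf m}$.

\emph{Step 2: this vector induces the given symmetry.} By \eqref{dP}, $\delta w=-\psi_-w$, and so
$\delta R=-[Z_-,R]$. Formulas \eqref{UV} and \eqref{key} give
\[
\delta U=[U,Z_-]_+=\nabla_xZ_+-fU',\qquad \delta V=[V,Z_-]_+=\nabla_tZ_+-fV'.
\]
Apply $\nabla_x$ to the first expression in \eqref{dW} and use $\nabla_xW'=[U',W]$. We find
\[
\nabla_x\delta W=[\nabla_xZ_+-fU',W]=[\delta U,W],
\]
and in the same way $\nabla_t\delta W=[\delta V,W]$. These are the variational equations of
\eqref{W}. Hence $\delta W(x,t)$ is the variation induced by $\delta W(x_0,t_0)$. Finally,
$\delta U=\frac12[\sigma_3,Z_1]$ says that $\delta u=\langle Z\rangle=\TT[f]+\KK[g]$.

\emph{Step 3: the count.} The linear map from tangent vectors of $\cM_n$ to first variations is
injective. Indeed, $\delta u\equiv0$ gives $\delta U=\delta V=0$. Then $\delta W$ solves \eqref{W}
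and has degree less than $n$, so it is zero. By Steps 1 and 2, $\cS$ is thereby identified with a
subspace of the tangent space of $\cM_{\mathbf m}$, which has dimension $n+d$.

Now suppose that $\TT[f]+\KK[g]=0$. Then $\delta W=0$, so $f(E_j)=0$ for all $j$, and $\chi$
divides $f$. If $\deg f<d$ and $\deg g<n$, this forces $f=0$, and then $g=0$ by
Theorem~\ref{Kthm}. The $n+d$ symmetries in (a) are thus independent. This proves (a) and (b).

\emph{Step 4: the reduction formula.} By (a) there is a relation with $f$ monic of degree $d$, and
by Step 3 this $f$ is $\chi$. Lemma~\ref{rel} gives a polynomial matrix $H=\chi M+\frac12\gamma R$
and shows that \eqref{Tred} holds with this $\gamma$. The matrix $H$ solves \eqref{Heq}, and
$\tr(HR)=2\chi\kappa+\gamma$. Any other solution $\tilde H$ differs from $H$ by a traceless
polynomial matrix commuting with $W$. As $W$ never vanishes, the difference is a polynomial multiple
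of $W$. So $\gamma$ changes by a polynomial multiple of $w$, which does not affect \eqref{Tred}.
\end{proof}

Formulas \eqref{Kred} and \eqref{Tred} express every symmetry in the basis (a). They require only
one linear equation for polynomials, at a single point.

\begin{corollary}[Lou's conjecture for the AKNS system]\label{lou}
A solution belongs locally to a smooth finite-parameter family whose parameter derivatives span a
space containing all $K_m$ and $\tau_m$ if and only if it is algebro-geometric. The least possible
number of parameters is $n+d$. In local coordinates $E_1,\dots,E_d,\zeta_1,\dots,\zeta_n$ on
$\cM_{\mathbf m}$,
\[
\cK=\operatorname{span}\{u_{\zeta_1},\dots,u_{\zeta_n}\},\qquad
\tau_m\equiv\ii^{m+1}\sum_{j=1}^dE_j^m\,u_{E_j}\pmod{\cK}.
\]
\end{corollary}
\begin{proof}
In such a family $\cK$ is finite-dimensional, so Theorem~\ref{Kthm} applies, and there are at least
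$\dim\cS$ parameters. By Theorem~\ref{main}(b) the stratum attains this number and the displayed
formulas hold.
\end{proof}

In particular $n+1\le\dim\cS\le3n$. The symmetries account for all $3n$ directions in $\cM_n$ only
when $P$ has simple roots. Otherwise they miss exactly the $2n-d$ directions that split multiple
roots. The table lists the main cases under their usual names. Distinct symbols denote distinct
roots, and the rogue-wave curve is the one found in \cite{SMGL}.
\begin{center}
\begin{tabular}{llcc}
\toprule
Solution&$P$&$\dim\cK$&$\dim\cS$\\
\midrule
nonsingular finite-gap&$\prod_{j=1}^{2n}(\lambda-E_j)$&$n$&$3n$\\
type-I $N$-soliton&$\lambda^2\prod_{j=1}^N(\lambda+k_j)^2$&$N+1$&$2N+2$\\
type-II $N$-soliton&$\prod_{j=1}^N(\lambda-k_j)^2(\lambda+l_j)^2$&$2N$&$4N$\\
$N$-fold pole soliton&$(\lambda-k)^{2N}(\lambda+l)^{2N}$&$2N$&$2N+2$\\
$N$-breather&$(\lambda-E_1)(\lambda-E_2)\prod_{j=3}^{2N+2}(\lambda-E_j)^2$&$2N+1$&$4N+3$\\
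rogue wave of order $N$&$[(\lambda-E_1)(\lambda-E_2)]^{2N+1}$&$2N+1$&$2N+3$\\
rational, up to a Galilean boost&$(\lambda-E)^{2n}$&$n$&$n+1$\\
\bottomrule
\end{tabular}
\end{center}

\section{Finite-dimensional reduction of $K$- and $\tau$-symmetries on soliton solutions}

On the solutions \eqref{H} the reduction is fully explicit. The matrix
$\Psi'\Psi^{-1}=Y'Y^{-1}+\frac12\theta'R$ satisfies the three identities in \eqref{M}, and
$Y'Y^{-1}=O(\lambda^{-1})$. It is therefore an admissible choice of $M$, and we fix the constants
of integration in this way. The next statement is an AKNS counterpart of the Virasoro action on the
weight of a system of orthogonal polynomials \cite{AvM}.

\begin{proposition}\label{lin}
On \eqref{H}, the symmetry $\TT[f]+\KK[g]$ is the variation of $u$ induced by
\begin{equation}\label{dh}
\delta h=f(\partial_x)(x+2\ii t\partial_x)h+g(\partial_x)h .
\end{equation}
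\end{proposition}
\begin{proof}
Let $Z=fM+\frac12gR$, and let $Z^0$ be the same series for $s=0$. The diagonal of $Z^0$ is
polynomial, its $(2,1)$ entry is zero, and its $(1,2)$ entry is $f(\phi'-\theta'\phi)-g\phi$. For
$k\ge0$, the coefficient of $\lambda^{-k-1}$ in $\theta'\phi-\phi'$ is
$\partial_x^k(x+2\ii t\partial_x)h$. So \eqref{dh} gives $\delta Y^0(Y^0)^{-1}=-Z^0_-$. Since
$Z=\Pi Z^0\Pi^{-1}+f\Pi'\Pi^{-1}$, the series
\[
\delta Y\,Y^{-1}+Z=(\delta\Pi+f\Pi')\Pi^{-1}+\Pi Z^0_+\Pi^{-1}
\]
is a polynomial. But $\delta Y\,Y^{-1}=O(\lambda^{-1})$ by \eqref{Y}, so it equals $-Z_-$. Hence
$\delta R=-[Z_-,R]$, and $\delta u=\langle Z\rangle$ as in Step 2 above.
\end{proof}

When $p$ has simple roots, \eqref{dh} becomes
\begin{equation}\label{sol}
\KK[g]=\sum_{j}g(E_j)\,u_{\theta_{j0}},\qquad
\TT[f]=\sum_{j}\big(f(E_j)\,u_{E_j}+f'(E_j)\,u_{\theta_{j0}}\big).
\end{equation}
These $2n$ derivatives are independent, because $\dim\cS=2n$. It follows that $\TT[f]=0$ exactly
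when $p^2$ divides $f$. Thus the $\tau_m$ alone span $\cS$ and obey a recurrence of minimal order
$2n$.

Other constants of integration are sometimes more convenient. Let $\ell$ be a monic divisor of $p$
of degree $s$, and replace $M$ by $M-(\ell'/\ell)R$. This makes $\kappa_1=0$ and replaces $\TT[f]$
by $\TT^\ell[f]=\TT[f]-2\KK[(f\ell'/\ell)_+]$. By \eqref{sol}, for $f=\alpha p+\rho$,
\begin{equation}\label{solred}
\KK[f]=\KK[\rho],\qquad \TT^\ell[f]=\TT^\ell[\rho]+\KK\big[\alpha\,(p'-2p\ell'/\ell)\big].
\end{equation}

For the type-II $N$-soliton take $\ell=\prod_j(\lambda+l_j)$ and put $\omega=(f\ell'/\ell)_+$. Then
$\TT^\ell[f]$ acts by $\delta E_j=f(E_j)$ and $\delta\theta_{j0}=f'(E_j)-2\omega(E_j)$. Moreover
$\delta\log\ell(k_j)=\omega(k_j)$ and $\delta\log\ell'(-l_j)=\omega(-l_j)-f'(-l_j)$. The terms in
$\omega$ cancel in \eqref{typeII}, and we obtain for all $N$ and $m$
\begin{equation}\label{tauN}
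\tau_m=\ii^{m+1}\sum_{j=1}^N\Big(k_j^mu_{k_j}+mk_j^{m-1}u_{\xi_{j0}}
-(-l_j)^mu_{l_j}+m(-l_j)^{m-1}u_{\eta_{j0}}\Big).
\end{equation}

The lowest cases read as follows. For the type-II one-soliton and $\ell=\lambda-k_1$, formula
\eqref{solred} gives
\[
\tau_2=\ii(k_1-l_1)\tau_1-k_1l_1\tau_0-(k_1+l_1)K_0 .
\]
This is the relation of \cite{HL}, since $k_1l_1K_0=-K_2-\ii(l_1-k_1)K_1$. For the type-I
one-soliton $q=1/(1+\ee^{\xi_1})$, $r=-k_1^2(1-q)$, and $\ell=\lambda+k_1$, it gives
\[
\tau_2=-\ii k_1\tau_1+k_1K_0 .
\]
The latter can be checked directly, with $\partial_x^{-1}(qr)=k_1(q-1)$.

Thus the $\tau$-symmetries reduce on type-I solitons as well, contrary to the statement in
\cite{HL}. The reason they appear not to is visible in \eqref{typeI}. That family freezes two of
the $2N+2$ parameters of its stratum, namely $E_0$ and $\theta_{00}$, and the symmetries move both.

\section{Solutions of the AKNS system via symmetry flows and constraints}

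\subsection{Orbits of the symmetry flows}

Fix $\kappa(x_0,t_0)=x_0/2+\ii\lambda t_0$. Then \eqref{dW}, evaluated at the base point, defines a
holomorphic vector field on $\cM_n$ for each pair $f,g$. Two points are in the same \emph{orbit} if
they are joined by finitely many complex flows of these fields. Let $\parts(n)$ be the number of
partitions of $n$. For the related geometry of isospectral sets over singular curves, see
\cite{IVY,Izo}.

\begin{theorem}\label{orbits}
If some $m_j$ is odd, then $\cM_{\mathbf m}$ is a single orbit. If all $m_j$ are even, it consists
of $n+1$ orbits, labelled by the index $s=0,\dots,n$ in \eqref{H}. There are therefore exactly
$\parts(2n)+n\parts(n)$ orbits of solutions of degree $n$.
\end{theorem}
\begin{proof}
By \eqref{dP}, along a flow all roots obey the same equation $\dot E=f(E)$. So they neither split
nor collide, and the flows preserve each stratum. By Theorem~\ref{main}(b) the fields span its
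tangent space everywhere. The orbits are thus the connected components of the strata.

Suppose some $m_j$ is odd. The polynomials \eqref{P} form a connected manifold and $W\mapsto P$ is
open, so it suffices to show that each fibre is nonempty and connected. The fibre is smooth of pure
dimension $n$, and $B\ne0$ on it because $P$ is not a square. From $(w-A)(w+A)=BC$ we get
$\deg(A-w_+)<\deg B$. Hence $W$ is determined by $B$ and by $A$ modulo $B$, subject to
$A^2\equiv P\pmod B$.

We count parameters. The leading coefficient of $B$ contributes one. A root of $B$ at which
$P\neq0$ contributes one, its position, since the jet of $A$ there has only two possible values. A
root of multiplicity $k$ at which $P=0$ contributes at most $k-1$, since its position is fixed and
$A$ vanishes there. So the set where $B$ has $n-1$ simple roots with $P\neq0$ has a complement of
dimension less than $n$, and is dense in the fibre. This set is parametrized by the leading
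coefficient of $B$ and by $n-1$ points $(\lambda_j,A(\lambda_j))$ of the curve $y^2=P$, with
distinct $\lambda_j$ and $y\ne0$. All such data occur, by interpolation. The curve is irreducible,
so the set is nonempty and connected.

Suppose all $m_j$ are even. The pairs $(p,\beta)$, with $p^2$ of the form \eqref{P} and
$\deg\beta<n$, form a connected manifold of dimension $n+d$. For each $s\le n$, the conditions
$\gcd(p,\beta)=1$ and $D_s\ne0$ remove an analytic subset. This subset is proper, because $D_s$ is
the Wronskian of the independent analytic functions $h,\dots,\partial_x^{s-1}h$. What remains is
connected. By Proposition~\ref{square} it is mapped holomorphically and injectively into
$\cM_{\mathbf m}$, hence onto an open set. These $n+1$ open sets are disjoint and cover the stratum.
Finally, exactly $\parts(n)$ partitions of $2n$ have only even parts.
\end{proof}

In particular every rank from $n+1$ to $3n$ occurs. For $n=1$ there are three orbits: plane waves
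with $qr\ne0$, with $r=0$, and with $q=0$. For $n=2$ there are nine, and the one-solitons of types
I and II lie on the same one.

\subsection{Solutions satisfying a single symmetry constraint}

\begin{theorem}\label{tri}
Every solution is of exactly one of the following kinds.
\begin{enumerate}
\item[(A)] It is algebro-geometric, and the relations are given by \eqref{Kred} and \eqref{Tred}.
\item[(B)] The $K_m$ are independent, and there are a monic polynomial $\chi$ and a constant series
$\gamma$ such that the relations are precisely $\TT[\alpha\chi]+\KK[(\alpha\gamma)_+]=0$,
$\alpha\in\mathbb C[\lambda]$.
\item[(C)] All $K_m$ and $\tau_m$ are linearly independent.
\end{enumerate}
\end{theorem}
\begin{proof}
If (A) fails, the $K_m$ are independent by Theorem~\ref{Kthm}. By Lemma~\ref{rel}, the polynomials
$f$ with $\TT[f]\in\cK$ form an ideal. If it is zero, we have (C). Otherwise let $\chi$ be its monic
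generator. Lemma~\ref{rel} supplies the relations in (B). There are no others, since in a relation
$f$ determines $g$.
\end{proof}

In case (B), equations \eqref{string} are string equations of the kind that describe self-similar
solutions \cite{GM}. This case does occur. For $t>0$ and constants $\mu\ne0$ and $\nu$, the solution
\[
q=\mu\,t^{-1/2-2\ii\mu\nu}\ee^{\ii x^2/4t},\qquad r=\nu\,t^{-1/2+2\ii\mu\nu}\ee^{-\ii x^2/4t}
\]
has $\tau_0=0$. The first component of $K_m$ is $q$ times a polynomial of degree exactly $m$ in $x$,
so the $K_m$ are independent. Here the $\tau$-hierarchy collapses and the $K$-hierarchy does not.

Under the usual boundary conditions, however, case (B) is impossible. Let $\Omega=\mathbb R\times J$.
Call $u$ \emph{recurrent} if, for some sequence $|x_k|\to\infty$, the translates $u(x+x_k,t)$
converge to $u(x,t)$ locally uniformly with all derivatives. Solutions periodic in $x$ are
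recurrent. So are the quasi-periodic solutions $u=F(\omega x,t)$ with $F$ smooth on a torus times
$J$.

\begin{theorem}\label{rigid}
Suppose that one nontrivial linear relation holds among the $K_m$ and $\tau_m$ on $u$.
\begin{enumerate}
\item[(i)] If $u$ is recurrent, then $u$ is algebro-geometric.
\item[(ii)] If $r=\pm\bar q$ and $q$ is a smooth function of $t$ with values in the Schwartz space,
then $r=-\bar q$ and $u$ is a soliton solution, possibly with multiple poles.
\end{enumerate}
\end{theorem}
\begin{proof}
If the relation has $f=0$, then $u$ is algebro-geometric and Theorem~\ref{main} provides another
with $f\ne0$. So we may assume that $f$ is monic. Let $H$ be the polynomial matrix of
Lemma~\ref{rel}. By \eqref{M}, $H-(f\kappa R)_+$ has differential polynomials in $u$ as
coefficients.

(i) At $t=t_0$, the coefficient of $\lambda^{\deg f}$ in $H_{11}$ is $x/2$ plus a differential
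polynomial. Hence $\mu_k=\|H(x_0+x_k,t_0)\|\to\infty$, for any norm on the coefficients. Consider
$H^{(k)}=H(x+x_k,t)/\mu_k$. Along a subsequence, the values at the base point converge to a
polynomial of norm one. For each $\lambda$, the matrices $H^{(k)}$ satisfy the linear equations
\eqref{string} with translated coefficients and with right sides divided by $\mu_k$. These
equations converge to \eqref{W}. By continuous dependence, $H^{(k)}$ converges to a nonzero solution
of \eqref{W}. The limit is a polynomial, since the degrees are bounded.

(ii) Fix $t$. We use the following standard facts about Schwartz potentials with $r=\pm\bar q$
\cite[Part One, Ch.~I]{FT}.
\begin{itemize}
\item For $\lambda\in\ii\mathbb R$, the equation $\Psi_x=U\Psi$ has solutions $\Psi_\pm$ such that
$\Psi_\pm\ee^{-\lambda x\sigma_3/2}-\one$ and its $\lambda$-derivative decay rapidly as
$x\to\pm\infty$.
\item The matrix $S=\Psi_+^{-1}\Psi_-$ is smooth and tends to $\one$ at infinity. It satisfies
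$\det S=1$ and $|S_{12}|=|S_{21}|$.
\item The matrices of columns $\Phi=(\Psi_-^{(1)},\Psi_+^{(2)})$ and
$\Phi=(\Psi_+^{(1)},\Psi_-^{(2)})$ extend analytically to $\operatorname{Re}\lambda>0$ and
$\operatorname{Re}\lambda<0$ respectively, continuously up to the axis, with
$\Phi\ee^{-\lambda x\sigma_3/2}\to\one$ as $\lambda\to\infty$. Their determinants are $S_{11}$ and
$S_{22}$, which have no zeros if $r=\bar q$.
\end{itemize}

The coefficients of $R-\sigma_3$ are Schwartz functions and $\kappa_x=a/2$. So there are polynomials
$\nu_\pm(\lambda)$ such that $H-(xf/2+\nu_\pm)\sigma_3$ decays rapidly as $x\to\pm\infty$. By
\eqref{string}, $f\Psi_\pm'-H\Psi_\pm$ solves $\Psi_x=U\Psi$. Its behaviour as $x\to\pm\infty$
identifies it with $-\nu_\pm\Psi_\pm\sigma_3$. Therefore
\[
fS'=\nu_+\sigma_3S-\nu_-S\sigma_3,\qquad\text{and so}\qquad f\,(S_{11}S_{22})'=0 .
\]
It follows that $S_{11}S_{22}\equiv1$. Then $S_{12}S_{21}=0$, and $S$ is diagonal.

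Consequently the two boundary values of $\hat R=\Phi\sigma_3\Phi^{-1}$ on the axis agree. The
functions $S_{11},S_{22}$ do not vanish on the axis and tend to $1$ at infinity, so they have
finitely many zeros. Let $p$ be the monic polynomial with these zeros, counted with multiplicity.
By Liouville's theorem $p\hat R$ is a polynomial. The expansion of $\hat R$ at infinity satisfies
\eqref{R}, so it equals $R$. If $r=\bar q$, then $p=1$ and $R=\sigma_3$. As $t$ is arbitrary, this
gives $u\equiv0$, which is excluded.

So $r=-\bar q$, and $\KK[\lambda^mp]=0$ at the chosen time for every $m\ge0$. Each of these is a
Schwartz solution $\sigma$ of the linearized system. Integration by parts gives
$|\frac{d}{dt}\|\sigma\|_{L^2}^2|\le C\|\sigma\|_{L^2}^2$ on compact time intervals. By Gronwall's
inequality, $\KK[\lambda^mp]=0$ for all $t$. Theorem~\ref{Kthm} now shows that $u$ is a soliton
solution.
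\end{proof}

In particular case (C) occurs on every nonzero Schwartz solution of the defocusing NLS equation, and
on every Schwartz solution of the focusing equation that is not a soliton solution.

\section{Conclusions and discussions}

The collapse of the AKNS symmetries is governed by the spectral polynomial. Half its degree counts
the independent $K$-symmetries, which move the phases. The number of its distinct roots counts the
further independent $\tau$-symmetries, which move the roots and preserve their multiplicities.
Together they give every deformation of the solution within its stratum, and no others. Solitons of
both types, multiple-pole solitons, breathers, rogue waves and finite-gap waves are all instances of
the formula $\dim\cS=n+d$.

Outside the algebro-geometric class, either there is no relation or all relations come from one
string equation. The second possibility disappears for recurrent solutions and for Schwartz
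solutions of the NLS equation.

Two problems are not treated here. Theorem~\ref{orbits} concerns complex germs, and reality or
global regularity conditions may divide its orbits further. Also, our proofs use the fact that a
nonzero traceless $2\times2$ matrix has a one-dimensional traceless centralizer. This fails for
larger matrices, so multi-component systems need additional arguments.

\begin{thebibliography}{99}
\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, The inverse scattering
transform---Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974) 249--315.
\bibitem{LiZhu} Y.S. Li, G.C. Zhu, New set of symmetries of the integrable equations, Lie algebra
and non-isospectral evolution equations: II. AKNS system, J. Phys. A 19 (1986) 3713--3725.
\bibitem{OS} A.Yu. Orlov, E.I. Schulman, Additional symmetries for integrable equations and
conformal algebra representation, Lett. Math. Phys. 12 (1986) 171--179.
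\bibitem{Lou} S.Y. Lou, Progresses on some open problems related to infinitely many symmetries,
Mathematics 12 (2024) 3224.
\bibitem{HL} X. Hao, S.Y. Lou, Analyzing the relationship between infinite symmetries and
$N$-soliton solutions in the AKNS system, arXiv:2510.19568.
\bibitem{HJL1} X. Hao, M. Ji, S.Y. Lou, From infinite symmetries to multi-soliton manifolds:
dispersion-driven reduction for the KP and mKP equations, arXiv:2610.29770.
\bibitem{HJL2} X. Hao, M. Ji, S.Y. Lou, Restricted $K$- and $\tau$-symmetries on multisoliton
manifolds of the potential BKP and CKP equations, arXiv:2610.34960.
\bibitem{FO} B. Fuchssteiner, G. Oevel, Geometry and action-angle variables of multi soliton
systems, Rev. Math. Phys. 1 (1989) 415--479.
\bibitem{OFB} G. Oevel, B. Fuchssteiner, M. B{\l}aszak, Action-angle representation of
multisolitons by potentials of mastersymmetries, Prog. Theor. Phys. 83 (1990) 395--413.
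\bibitem{FS} D. Fioravanti, M. Stanishkov, Hidden Virasoro symmetry of (soliton solutions of) the
sine Gordon theory, arXiv:hep-th/0005158.
\bibitem{GO} P.G. Grinevich, A.Yu. Orlov, Flag spaces in KP theory and Virasoro action on
$\det D_j$ and Segal--Wilson $\tau$-function, arXiv:math-ph/9804019.
\bibitem{Gr} P.G. Grinevich, Nonisospectral symmetries of the KdV equation and the corresponding
symmetries of the Whitham equations, in: Singular Limits of Dispersive Waves, Plenum, New York,
1994; arXiv:solv-int/9509004.
\bibitem{ZM} J.P. Zubelli, F. Magri, Differential equations in the spectral parameter, Darboux
transformations and a hierarchy of master symmetries for KdV, Commun. Math. Phys. 141 (1991)
329--351.
\bibitem{FNR} H. Flaschka, A.C. Newell, T. Ratiu, Kac--Moody Lie algebras and soliton equations II,
Physica D 9 (1983) 300--323.
\bibitem{GH} F. Gesztesy, H. Holden, Soliton Equations and Their Algebro-Geometric Solutions,
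Vol.~I, Cambridge University Press, 2003.
\bibitem{Gav} L. Gavrilov, Generalized Jacobians of spectral curves and completely integrable
systems, arXiv:solv-int/9810001.
\bibitem{FIK} A.S. Fokas, A.R. Its, A.V. Kitaev, The isomonodromy approach to matrix models in 2D
quantum gravity, Commun. Math. Phys. 147 (1992) 395--430.
\bibitem{SMGL} A.O. Smirnov, V.B. Matveev, Yu.A. Gusman, N.V. Landa, Spectral curves for the rogue
waves, arXiv:1712.09309.
\bibitem{AvM} M. Adler, P. van Moerbeke, Matrix integrals, Toda symmetries, Virasoro constraints,
and orthogonal polynomials, Duke Math. J. 80 (1995) 863--911.
\bibitem{IVY} R. Inoue, P. Vanhaecke, T. Yamazaki, Singular fiber of the Mumford system and rational
solutions to the KdV hierarchy, arXiv:0806.2362.
\bibitem{Izo} A. Izosimov, Matrix polynomials, generalized Jacobians, and graphical zonotopes,
arXiv:1506.05179.
\bibitem{GM} F. Guil, M. Ma\~nas, AKNS hierarchy, self-similarity, string equations and the
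Grassmannian, arXiv:hep-th/9307017.
\bibitem{FT} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer,
Berlin, 1987.
\end{thebibliography}
\end{document}
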